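\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\Diss}{\mathcal D}
\newcommand{\Wext}{\mathcal W_{\mathrm{ext}}}
\newcommand{\Hm}{\mathcal H^{n-1}}
\newcommand{\A}{\mathfrak A_D}
\newcommand{\ee}{\mathfrak e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\da}{\partial_t^{\mathrm a}}
\newcommand{\Hloc}{L^2_tH^1_{x,\mathrm{loc}}}

\title{A direct existence proof for a degenerating Cahn--Hilliard system
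with complete damage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heinemann and Kraus studied an elastic Cahn--Hilliard system in which damage can
destroy both stiffness and mobility, and in which fragments that lose contact with the
Dirichlet boundary are removed. Their main theorem provides global weak solutions of
any prescribed fineness $\eta>0$.

We give a short, self-contained proof. A time discretization with divided differences
reaches the degenerate system in one limit passage, and fragments are removed by a
continuation argument. No $\Gamma$-convergence, weighted Poincar\'e inequality or
existence theorem for incomplete damage is used. One clause of the original statement,
finite variation in the $L^2$-norm, holds in dimensions $n\le2$ but is shown to be false
for $n\ge3$. There we prove the theorem with this clause corrected.
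\end{abstract}

\section{Problem description}

In an aging alloy, the chemical components separate, the resulting stresses damage the
material, and the damage acts back on stress and diffusion. Heinemann and Kraus
\cite{HK11} analyzed this interplay by coupling the Cahn--Hilliard equation \cite{CH58}
to elasticity and to incomplete damage, for which some stiffness always remains. If
damage may be complete, the energy no longer controls the displacement. This situation
was treated in \cite{BMR09} for rate-independent evolutions, in \cite{RR14} for
viscoelastic materials, and in \cite{HK15a} for rate-dependent damage on a shrinking
domain. The paper \cite{HK15b} adds phase separation with a degenerating mobility to the
last model. Its global existence theorem is our subject.

Let $\Omega\subset\R^n$ be a bounded $C^2$-domain and let $D\subseteq\partial\Omega$ be
measurable with $\Hm(D)>0$. For a relatively open set $G\subseteq\ol\Omega$, let $\A(G)$
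be the union of those components $P$ of $G$ for which $\Hm(P\cap D)>0$. The set $G$ is
\emph{admissible} if $\A(G)=G$.

\medskip\noindent\textbf{The system.}
The concentration $c$, the displacement $u$, the damage variable $z\in[0,1]$ and the
chemical potential $\mu$ are to satisfy
\begin{align*}
&\operatorname{div}W_{,e}(c,\epsilon(u),z)=0,\\
&c_t=\operatorname{div}(m(z)\nabla\mu),\qquad
 \mu=-\Delta c+\Psi'(c)+W_{,c}(c,\epsilon(u),z),\\
&0\in z_t+\partial I_{(-\infty,0]}(z_t)-\Delta_pz+W_{,z}(c,\epsilon(u),z)+f'(z)
\end{align*}
in $\A(\{z(t)>0\})$, with $u=b$ on $D$, natural boundary conditions otherwise, and
initial values $c^0$, $z^0$. Here $\epsilon(u)$ is the symmetric gradient and
$\Delta_pz=\operatorname{div}(|\nabla z|^{p-2}\nabla z)$. The elastic energy density $W$
and the mobility $m$ vanish at $z=0$.

The proof in \cite{HK15b} first solves a non-degenerate problem by two limit passages
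adapted from \cite{HK11}, and then passes to a third, degenerate limit. It controls the
energy by $\Gamma$-limits and their recovery sequences. It controls $\mu$ by a conical
Poincar\'e inequality and a reflection at the boundary. For the displacement, for the
limits in the damage and energy inequalities, and for the hypothesis of Zorn's lemma, it
refers to \cite{HK15a}. The same approach is presented in \cite{HK14a,HK14b}, and we know
of no other proof. Ours differs in three respects.
\begin{itemize}
\item Divided differences give the discrete energy inequality with the full dissipation.
Hence the regularization can vanish together with the time step, and one limit suffices.
\item The ordinary Poincar\'e and Korn inequalities on small Lipschitz sets yield $\mu$
and $u$. They also yield the semicontinuity at removal times for which $\Gamma$-limits
were used.
\item Partial solutions live on half-open intervals, so the union of a chain is again a
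partial solution. Only one continuation step has to be verified.
\end{itemize}
Apart from textbook facts, we use only Korn's inequality and the Aubin--Lions--Simon
theorem.

Several ideas are borrowed. The strategy of solving without removal, cutting, restarting
and applying Zorn's lemma is that of \cite{HK15a,HK15b}. So are
Lemma~\ref{lem:sets}(iii), the localization of Korn's inequality, and the use of the
damage inequality to bound the strain and to make $\nabla z$ converge strongly. Lowering
$z$ to $(z-\delta)^+$ goes back to \cite{MR06,BMR09}. Staggered schemes for damage appear
in \cite{RT14,Rou19}. Divided differences are a known device for damage \cite{Rou19} and
for the Cahn--Hilliard equation \cite{DN91}. All that we need of these ideas is proved
below.

\medskip\noindent\textbf{Plan of the paper.}
Section~\ref{sec:notion} states the assumptions and the notion of solution.
Section~\ref{sec:limit} solves the system without removing fragments, and
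Section~\ref{sec:existence} proves the main result, Theorem~\ref{thm:main}. The appendix
deals with the variation in the $L^2$-norm; see Remark~\ref{rem:reading}(c).

\section{Assumptions and notion of weak solutions}\label{sec:notion}

Fix $T>0$ and $p>n$, and put $\Omega_T=\Omega\times(0,T)$. Functions in
$W^{1,p}(\Omega)$ are taken to be continuous on $\ol\Omega$. As in \cite{HK15b}, let
\[
W(c,e,z)=g(z)\varphi(c,e),\qquad
\varphi(c,e)=\varphi^1e:e+\varphi^2(c):e+\varphi^3(c)\ge0,
\]
where $\varphi^1$ is a positive definite linear map on $\R^{n\times n}_{\rm sym}$. The
functions $\varphi^2,\varphi^3,\Psi$ are $C^1$ on $\R$, the functions $f,g$ are $C^1$ on
$[0,1]$, and
\begin{gather*}
|\varphi^2|+|(\varphi^2)'|\le C(1+|c|),\qquad
|\varphi^3|+|(\varphi^3)'|\le C(1+c^2),\qquad
|\Psi'|\le C(1+|c|^{2^\star/2}),\\
g(0)=0,\qquad g'\ge\gamma>0.
\end{gather*}
Here $2^\star=2n/(n-2)$ for $n\ge3$. For $n=2$ any finite exponent is allowed, and for
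$n=1$ the condition on $\Psi'$ is dropped. The mobility $m\ge0$ is continuous on $[0,1]$
and vanishes exactly at $0$. Finally,
\begin{equation}\label{eq:sign}
\Psi(c)+W(c,e,z)+f(z)\ge0,
\end{equation}
which is implicit in \cite{HK15b}; see Remark~\ref{rem:reading}(a).

Put $L=\max|f'|$. Since $\varphi$ is a nonnegative quadratic polynomial in $e$, and by
\eqref{eq:sign} at $z=0$,
\begin{equation}\label{eq:alg}
|\varphi_{,e}|^2\le C\varphi,\qquad |e|^2\le C(1+c^2+\varphi),\qquad \Psi+f\ge-L.
\end{equation}
The free energy on a set $G$ is
\[
\E_G(c,e,z)=\int_G\frac1p|\nabla z|^p+\frac12|\nabla c|^2+\Psi(c)+W(c,e,z)+f(z).
\]

Let $G\subseteq\ol\Omega$ be relatively open. A \emph{cell} of $G$ is a connected,
relatively open set $B$ such that $\ol B\subseteq G$ and $B\cap\Omega$ is a Lipschitz
domain. Countably many cells cover $G$. We write $H^1(B)$ for $H^1(B\cap\Omega)$. Let
$V(G)$ consist of all $v:G\to\R^n$ which, for every cell $B$ of $G$, lie in $H^1(B)$ and
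have zero trace on $B\cap D$. Thus $H^1_D:=V(\ol\Omega)$ is the usual space of test
displacements. We set
\[
\ee(c,\xi,z)=\inf_{v\in V(G)}\E_G(c,\epsilon(\xi+v),z)\ge0,\qquad G=\{z>0\}.
\]

A set $F\subseteq\ol{\Omega_T}$ is \emph{shrinking} if it is relatively open and its time
slices $F(t)$ decrease. The set $\A(F)$ is defined slice by slice. A \emph{cylinder} of
$F$ is a set $B\times[0,t]$ with $B$ a cell of $F(t)$. Every point of a shrinking set has
a cylinder as a relative neighborhood. The space $\Hloc(F)$ consists of the functions
that lie in $L^2(0,t;H^1(B))$ for every cylinder.

We write $y\in SBV^2(0,T;L^2(\Omega))$ if
\begin{equation}\label{eq:sbv}
y(t)=y(0)+\int_0^t\da y+\sum_{s\in J_y\cap(0,t]}\big(y(s)-y^-(s)\big)
\end{equation}
with $\da y\in L^2(\Omega_T)$ and a countable jump set $J_y$, where the series converges
unconditionally in $L^2(\Omega)$ and absolutely in $L^1(\Omega)$. Thus $y$ is the
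right-continuous representative, $y^-$ is its left limit, and $y^-(0):=y(0)$.

\begin{definition}[Weak solution with fineness $\eta$, \cite{HK15b}]\label{def:sol}
A tuple $(c,e,u,z,\mu)$ with a shrinking set $F$ is a weak solution with fineness
$\eta>0$ for the data $(c^0,z^0,b)$ if the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item \emph{Spaces.} We have $e\in L^2(F;\R^{n\times n}_{\rm sym})$, $\mu\in\Hloc(F)$ and
\begin{align*}
&c\in L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*),&&c(0)=c^0,\\
&z\in L^\infty(0,T;W^{1,p}(\Omega))\cap SBV^2(0,T;L^2(\Omega)),&&z(0)=z^0,\quad
 z(t)=z^-(t)\one_{F(t)}.
\end{align*}
Moreover $u\in\Hloc(\A(F))$, with $\epsilon(u)=e$ in $\A(F)$ and $u=b$ on
$(D\times(0,T))\cap\A(F)$.
\item \emph{Mechanical equilibrium.} For a.e.\ $t$ and all $\zeta\in H^1_D$,
\[
\int_{F(t)}W_{,e}(c,e,z):\epsilon(\zeta)=0.
\]
\item \emph{Diffusion.} For a.e.\ $t$ and all $\zeta\in H^1(\Omega)$,
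\begin{equation}\label{eq:diff}
\langle\partial_tc,\zeta\rangle=-\int_{F(t)}m(z)\nabla\mu\cdot\nabla\zeta .
\end{equation}
For $\zeta\in L^2(0,T;H^1(\Omega))$ with $\operatorname{supp}\zeta\subseteq F$,
\begin{equation}\label{eq:mu}
\int_F\mu\zeta=\int_F\nabla c\cdot\nabla\zeta+\Psi'(c)\zeta+W_{,c}(c,e,z)\zeta .
\end{equation}
\item \emph{Damage inequality.} We have $z\ge0$, $\da z\le0$ and, for a.e.\ $t$ and all
$\zeta\in W^{1,p}(\Omega)$ with $\zeta\ge0$,
\begin{equation}\label{eq:VI}
\int_{F(t)}|\nabla z|^{p-2}\nabla z\cdot\nabla\zeta
+\big(W_{,z}(c,e,z)+f'(z)+\da z\big)\zeta\le0 .
\end{equation}
\item \emph{Energy inequality.} For a.e.\ $t$,
\begin{equation}\label{eq:EI}
\E(t)+\J(0,t)+\Diss(0,t)\le\ee_0^++\Wext(0,t).
\end{equation}
Here $\E(t)=\E_{F(t)}(c(t),e(t),z(t))$ and
\begin{gather*}
\J(0,t)=\sum_{s\in J_z\cap(0,t]}\big(\E^-(s)-\ee_s^+\big),\qquad
\E^-(s)=\lim_{r\uparrow s}\operatorname*{ess\,inf}_{(r,s)}\E,\\
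\Diss(s,t)=\int_s^t\!\!\int_{F(r)}m(z)|\nabla\mu|^2+|\da z|^2,\qquad
\Wext(s,t)=\int_s^t\!\!\int_{F(r)}W_{,e}(c,e,z):\epsilon(\partial_tb).
\end{gather*}
The numbers $\ee_s^+$ satisfy
$0\le\ee_s^+\le\E_{F(s)}(c(s),\epsilon(b(s)+\zeta),z(s))$ for all
$\zeta\in H^1(F(s);\R^n)$ that vanish on $D\cap F(s)$.
\item \emph{Fineness.} Let $A(t)=\A(\{z^-(t)>0\})$. The function
$z^\star(t)=z(t)\one_{A(t)}$ lies in $SBV^2(0,T;L^2(\Omega))$. For all $t$,
\[
A(t)\subseteq F(t),\qquad |F(t)\setminus A(t)|<\eta .
\]
Moreover $A(t)=F(t)$, unless $t\in[s,s+\eta)$ for some $s$ at which $J_{z^\star}$
accumulates from the right.
\end{enumerate}
\end{definition}

In \cite{HK15b}, \eqref{eq:diff} is written in the equivalent form integrated by parts in
time. Our solutions will have $\ee_s^+=\ee(c(s),b(s),z(s))$ and $F(s)=\{z(s)>0\}$, so the
bounds on $\ee_s^+$ hold automatically.

\begin{remark}\label{rem:reading}
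Three points in the original formulation need attention.
\begin{itemize}
\item[(a)] Condition \eqref{eq:sign} is not listed in \cite{HK15b}, but the theorem
cannot hold without it. For constant $c^0$, constant $z^0>0$ and $b(x,t)=e^0x$, the
bounds on $\ee_0^+$ give \eqref{eq:sign} at $(c^0,e^0,z^0)$. The case $z=0$ follows by
continuity.
\item[(b)] For $n\le4$ the term $W_{,c}\zeta$ in \eqref{eq:mu} is always integrable. For
$n\ge5$ the growth conditions do not ensure this. We prove \eqref{eq:mu} for every
$\zeta$ for which the integral exists, in particular for bounded $\zeta$.
\item[(c)] In \cite{HK15a,HK15b}, the space $SBV^2$ includes finite variation in the
$L^2$-norm, that is, \emph{absolute} convergence of \eqref{eq:sbv} in $L^2(\Omega)$. For
$n\le2$ our $z$ and $z^\star$ have this property (Proposition~\ref{prop:low}). For
$n\ge3$ we do not obtain it, and the statement that includes it is false: for some data
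every solution has a $z^\star$ of infinite variation (Proposition~\ref{prop:high}). We do
not know whether it can be retained for $z$ alone.
\end{itemize}
\end{remark}

The next lemma contains all the geometry we need.

\begin{lemma}\label{lem:sets}
Let $G\subseteq\ol\Omega$ be relatively open.
\begin{itemize}
\item[(i)] If relatively open sets $G_j$ increase to $G$, then $\A(G_j)$ increases to
$\A(G)$.
\item[(ii)] If $G$ is admissible and $B$ is a cell of $G$, there are a compact
$K\subseteq G$ and $C>0$ such that
$\|v\|_{H^1(B)}\le C\|\epsilon(v)\|_{L^2(K)}$ for all $v\in V(G)$.
\item[(iii)] If $0\le z\in W^{1,p}(\Omega)$ and $P$ is a union of components of
$\{z>0\}$, then $z\one_P\in W^{1,p}(\Omega)$, with gradient $\one_P\nabla z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ be a cell of $\A(G)$. Its component is covered by countably many cells, so one of
them, $B_0$, satisfies $\Hm(B_0\cap D)>0$. By connectedness there is a chain of cells
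$B_0,B_1,\dots,B_l=B$ in which consecutive members intersect. Let
$K=\bigcup_i\ol{B_i}$. In (i) we have $K\subseteq G_j$ for large $j$, and then
$B\subseteq\A(G_j)$.

On a bounded Lipschitz domain $U$, Korn's inequality \cite{Nit81} and Rellich's theorem
give
\[
\|v\|_{H^1(U)}\le C\big(\|\epsilon(v)\|_{L^2(U)}+\|v\|_{L^2(S)}\big)
\]
whenever $S$ is a nonempty open subset of $U$ or a part of $\partial U$ of positive
$\Hm$-measure, since no nonzero infinitesimal rigid motion vanishes on such a set. Apply
this to $B_0$ with $S=B_0\cap D$, and then to each $B_i$ with
$S=B_{i-1}\cap B_i\cap\Omega$. This proves (ii).

Near each point of $\ol\Omega$, the function $(z-\delta)^+\one_P$ coincides with
$(z-\delta)^+$ or with $0$. Letting $\delta\downarrow0$ gives (iii).
\end{proof}

\section{Degenerate limit of the time-discrete system}\label{sec:limit}

In this section no fragments are removed. Let
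$b\in W^{1,1}(0,T;W^{1,\infty}(\Omega;\R^n))$, $c^0\in H^1(\Omega)$ and
$z^0\in W^{1,p}(\Omega)$ with $0\le z^0\le1$. Put
\[
G=\{z^0>0\},\qquad \ee_0=\ee(c^0,b(0),z^0),\qquad R=\E_{\Omega\setminus G}(c^0,0,0).
\]
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. A subscript $\tau$ on
$\Psi,\varphi,\varphi^2,\varphi^3,W$ means that the argument $c$ is replaced by
$\tau^{-1}\arctan(\tau c)$. These functions satisfy the assumptions of
Section~\ref{sec:notion} uniformly in $\tau$, and they converge locally in $C^1$ as
$\tau\to0$. Let $E_\tau$ be $\E_\Omega$ with $\Psi_\tau,W_\tau$ in place of $\Psi,W$.

We first choose the time steps. For $j\in\N$, take $w_j\in V(G)$ whose energy is within
$1/j$ of the infimum $\ee_0$. Take $\chi_j\in C^1(\ol\Omega;[0,1])$ with compact support
in $G$ and $\chi_j=1$ on $\{z^0\ge1/j\}$. Then $\chi_jw_j\in H^1_D$. Set
\[
c_0=c^0,\qquad z_0=(z^0-1/j)^+ .
\]
We have $|\nabla z_0|\le|\nabla z^0|$ and $g(z_0)\le g(z^0)$, and $\chi_j=1$ on the open
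set $\{z_0>0\}$. Hence
$\E_\Omega(c_0,\epsilon(b(0)+\chi_jw_j),z_0)\le\ee_0+R+C/j$. By dominated convergence we
can choose $\tau=\tau_j=T/N_j\le1/j$ with $N_j\in\N$ such that
\begin{equation}\label{eq:tau}
E_\tau(c_0,\epsilon(b(0)+\chi_jw_j),z_0)+\frac\tau2\|\chi_jw_j\|_{H^1}^2
\le\ee_0+R+\frac Cj,\qquad \sqrt\tau\,\|\chi_j\|_{C^1}\le\frac1j .
\end{equation}
From now on $\tau\to0$ means $j\to\infty$.

For a $C^1$-function $h$ let $h[r,s]=\int_0^1h'(s+\theta(r-s))\,d\theta$. This is
continuous in $(r,s)$, and
\begin{equation}\label{eq:dd}
h[r,s](r-s)=h(r)-h(s),\qquad h[s,s]=h'(s).
\end{equation}
Given $(c_k,z_k)$, we solve three minimization problems in turn.

\medskip\noindent\emph{Displacement.} Let $v_k\in H^1_D$ minimize the coercive quadratic
functional $E_\tau(c_k,\epsilon(b(k\tau)+v),z_k)+\frac\tau2\|v\|_{H^1}^2$. Call the
minimum $M_k$ and put $e_k=\epsilon(b(k\tau)+v_k)$. Then
\begin{equation}\label{eq:d-u}
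\int_\Omega\partial_eW_\tau(c_k,e_k,z_k):\epsilon(\zeta)+\tau(v_k,\zeta)_{H^1}=0
\qquad(\zeta\in H^1_D).
\end{equation}

\noindent\emph{Damage.} The function
$\alpha_k(r)=g[r,z_k]\varphi_\tau(c_k,e_k)+f[r,z_k]$ is bounded by an $L^1$-function of
$x$, uniformly in $r\in[0,1]$. By the direct method,
\[
\int_\Omega\Big(\frac1p|\nabla y|^p+\frac{|y-z_k|^2}{2\tau}+\int_0^y\alpha_k(r)\,dr\Big)
\]
has a minimizer $z_{k+1}$ among all $y\in W^{1,p}(\Omega)$ with $0\le y\le z_k$. For all
such $y$,
\begin{equation}\label{eq:d-z}
\int_\Omega|\nabla z_{k+1}|^{p-2}\nabla z_{k+1}\cdot\nabla(y-z_{k+1})
+\Big(\alpha_k(z_{k+1})+\frac{z_{k+1}-z_k}\tau\Big)(y-z_{k+1})\ge0 .
\end{equation}

\noindent\emph{Concentration.} Let
$\beta_k(r)=\big(\Psi_\tau+W_\tau(\cdot,e_k,z_{k+1})\big)[r,c_k]$. Because of the
arctangent, $|\beta_k(r)|\le C_\tau(1+|e_k|)\in L^2(\Omega)$. The form
\[
a_k(\mu,\zeta)=\int_\Omega m(z_{k+1})\nabla\mu\cdot\nabla\zeta+\tau(\mu,\zeta)_{H^1}
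\]
is an equivalent scalar product on $H^1(\Omega)$. Define $\mu(c)$ by
$\tau a_k(\mu(c),\zeta)=-\int_\Omega(c-c_k)\zeta$ for all $\zeta$. The functional
\[
\frac\tau2a_k(\mu(c),\mu(c))
+\int_\Omega\Big(\frac12|\nabla c|^2+\int_0^c\beta_k(r)\,dr\Big)
\]
is weakly lower semicontinuous on $H^1(\Omega)$. It is coercive, since its first term
controls $|\int_\Omega(c-c_k)|^2$ (take $\zeta=1$). For a minimizer $c_{k+1}$, for
$\mu_{k+1}=\mu(c_{k+1})$ and for all $\zeta\in H^1(\Omega)$,
\begin{align}
\int_\Omega\frac{c_{k+1}-c_k}\tau\,\zeta&=-a_k(\mu_{k+1},\zeta),\label{eq:d-c}\\
\int_\Omega\mu_{k+1}\zeta&=\int_\Omega\nabla c_{k+1}\cdot\nabla\zeta
+\beta_k(c_{k+1})\zeta .\label{eq:d-mu}
\end{align}

Put $\sigma_k=\partial_eW_\tau(c_{k+1},e_k,z_{k+1})$. On $(k\tau,(k+1)\tau]$ define
\begin{align*}
(c_\tau,z_\tau,\mu_\tau,\alpha_\tau,\beta_\tau)
&=(c_{k+1},z_{k+1},\mu_{k+1},\alpha_k(z_{k+1}),\beta_k(c_{k+1})),\\
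(\ul c_\tau,\ul z_\tau,v_\tau,e_\tau,\sigma_\tau)&=(c_k,z_k,v_k,e_k,\sigma_k).
\end{align*}
Let $\hat c_\tau,\hat z_\tau$ be the piecewise affine interpolants, and put
$\tilde e_\tau=e_\tau\one_{\{z_\tau>0\}}$ and $\theta_l(r)=\min\{1,lr\}$.

\begin{lemma}[A-priori estimates]\label{lem:apriori}
The following families are bounded:
\begin{itemize}
\item $\hat c_\tau$ in $L^\infty(0,T;H^1)\cap H^1(0,T;(H^1)^*)$, and $\hat z_\tau$ in
$L^\infty(0,T;W^{1,p})\cap H^1(0,T;L^2)$;
\item $\tilde e_\tau$ and $\sqrt{m(z_\tau)}\nabla\mu_\tau$ in $L^2(\Omega_T)$, and
$\sqrt\tau\mu_\tau$ and $\sqrt\tau v_\tau$ in $L^2(0,T;H^1)$;
\item $\sigma_\tau$ in $L^\infty(0,T;L^2)$, and $W_\tau(\ul c_\tau,e_\tau,\ul z_\tau)$ in
$L^\infty(0,T;L^1)$.
\end{itemize}
Uniformly in $t$,
\begin{multline}\label{eq:d-EI}
E_\tau(c_\tau,\tilde e_\tau,z_\tau)(t)
+\int_0^t\!\!\int_\Omega m(z_\tau)|\nabla\mu_\tau|^2+|\partial_t\hat z_\tau|^2\\
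\le\ee_0+R+\int_0^t\!\!\int_\Omega\sigma_\tau:\epsilon(\partial_tb)+o(1).
\end{multline}
For a.e.\ $t$, all $l\in\N$ and all $0\le\zeta\in W^{1,p}(\Omega)$,
\begin{equation}\label{eq:d-VI}
\int_\Omega\theta_l(z_\tau)\Big(|\nabla z_\tau|^{p-2}\nabla z_\tau\cdot\nabla\zeta
+(\alpha_\tau+\partial_t\hat z_\tau)\zeta\Big)\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Take $y=z_k$ in \eqref{eq:d-z}, $\zeta=\mu_{k+1}$ in \eqref{eq:d-c} and
$\zeta=c_{k+1}-c_k$ in \eqref{eq:d-mu}. Using convexity for the two gradient terms and
\eqref{eq:dd} for the others, we get
\begin{equation}\label{eq:step1}
M_k':=E_\tau(c_{k+1},e_k,z_{k+1})+\frac\tau2\|v_k\|_{H^1}^2\le M_k-\tau d_k,
\end{equation}
where $d_k=a_k(\mu_{k+1},\mu_{k+1})+\|(z_{k+1}-z_k)/\tau\|^2$. Let
$\xi_k=\epsilon(b((k+1)\tau)-b(k\tau))$. As $v_k$ competes in the definition of
$M_{k+1}$,
\begin{equation}\label{eq:step2}
M_{k+1}\le M_k'+\int_\Omega\sigma_k:\xi_k+C\|\xi_k\|^2 .
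\end{equation}
We have $\sum_k\|\xi_k\|\le C$ and $\max_k\|\xi_k\|\to0$. Moreover $M_k'\ge0$, and
$\|\sigma_k\|^2\le C(1+M_k')$ by \eqref{eq:alg}. Therefore
\[
1+M_{k+1}+\tau d_k\le(1+C\|\xi_k\|)(1+M_k).
\]
Since $M_0\le\ee_0+R+C/j$ by \eqref{eq:tau}, the numbers $M_k$, $M_k'$ and
$\sum_k\tau d_k$ are bounded. By \eqref{eq:d-c},
$\|\partial_t\hat c_\tau\|_{(H^1)^*}^2\le Cd_k$, which also bounds the mean of
$\hat c_\tau$. This gives all bounds except the one for $\tilde e_\tau$. Summing
\eqref{eq:step1} and \eqref{eq:step2} gives \eqref{eq:d-EI}. The error consists of $C/j$,
of $C\sum_k\|\xi_k\|^2$, and of the work done in a single time step.

For small $s>0$, the function $y=z_\tau-s\theta_l(z_\tau)\zeta$ is allowed in
\eqref{eq:d-z}. Dropping the nonnegative term
$\zeta\theta_l'(z_\tau)|\nabla z_\tau|^p$ yields \eqref{eq:d-VI}. With $\zeta=1$ and
$l\to\infty$ we find
\[
\gamma\int_{\{z_\tau(t)>0\}}\varphi_\tau(\ul c_\tau,e_\tau)
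\le\int_\Omega\big(L+|\partial_t\hat z_\tau|\big).
\]
By \eqref{eq:alg}, $\tilde e_\tau$ is bounded in $L^2(\Omega_T)$.
\end{proof}

\begin{lemma}[Convergence]\label{lem:conv}
Along a subsequence there are $c$, $e$, $z$ with the following properties.
\begin{itemize}
\item[(a)] $\hat c_\tau,c_\tau,\ul c_\tau\to c$ in $L^\infty(0,T;L^2)$, and
$\hat z_\tau,z_\tau,\ul z_\tau\to z\in C(\ol{\Omega_T})$ uniformly. The affine
interpolants also converge weakly-$*$ in the spaces of Lemma~\ref{lem:apriori}, and
$\tilde e_\tau\wto e$ in $L^2(\Omega_T)$.
\item[(b)] $\nabla z_\tau\to\nabla z$ in $L^p(\Omega_T)$.
\item[(c)] $\beta_\tau$ is bounded in $L^2(0,T;L^1)$ and converges weakly in
$L^1(\Omega_T)$ to $\Psi'(c)+W_{,c}(c,e,z)$. Both $\sigma_\tau$ and
$\partial_eW_\tau(\ul c_\tau,e_\tau,\ul z_\tau)$ converge weakly-$*$ in
$L^\infty(0,T;L^2)$ to $W_{,e}(c,e,z)$.
\item[(d)] If $0\le\omega_\tau\to\omega$ in $L^\infty(\Omega_T)$, then
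$\int_{\Omega_T}\omega\varphi(c,e)\le
\liminf\int_{\Omega_T}\omega_\tau\varphi_\tau(c_\tau,\tilde e_\tau)$. The same holds with
$\ul c_\tau$ in place of $c_\tau$.
\item[(e)] $c(t)=c^0$ a.e.\ in $\Omega\setminus G$, for every $t$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $X\subset Y\subset Z$ be Banach spaces, the first embedding being compact. Then
bounded subsets of $L^\infty(0,T;X)\cap H^1(0,T;Z)$ are relatively compact in
$C([0,T];Y)$ \cite[Corollary~4]{Sim87}. Apply this to $\hat c_\tau$ with $Y=L^2(\Omega)$
and to $\hat z_\tau$ with $Y=C(\ol\Omega)$. The other interpolants are values of these at
times shifted by at most $\tau$, so they have the same limits.

(b) Let $\delta=\sup|z_\tau-z|$ and $y=(z-\delta)^+$. Then $0\le z_\tau-y\le2\delta$ and
$|\nabla y|\le|\nabla z|$. Since $\alpha_\tau\ge-L$, inequality \eqref{eq:d-z} and
convexity give
\[
\frac1p\int_{\Omega_T}|\nabla z_\tau|^p\le\frac1p\int_{\Omega_T}|\nabla z|^p
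+2\delta\int_{\Omega_T}\big(L+|\partial_t\hat z_\tau|\big).
\]
As $\delta\to0$ and $L^p$ is uniformly convex, the weak convergence of $\nabla z_\tau$ is
strong.

(c), (d) We may assume that $c_\tau,\ul c_\tau\to c$ a.e., with a common majorant in
$L^2(\Omega_T)$. By dominated convergence, the values and divided differences of
$\varphi_\tau^2$ at $c_\tau,\ul c_\tau$ converge in $L^2(\Omega_T)$, and those of
$\varphi_\tau^3$ converge in $L^1(\Omega_T)$. Also $\Psi_\tau[c_\tau,\ul c_\tau]$
converges a.e.\ to $\Psi'(c)$, and it is bounded in $L^\infty(0,T;L^2)$ by Sobolev's
inequality. The functions $\beta_\tau$ and $\sigma_\tau$ are affine in
$g(z_\tau)e_\tau=g(z_\tau)\tilde e_\tau$, so the claims about them follow. So does (d),
because $\varphi^1e:e$ is convex. Finally, by \eqref{eq:alg},
\[
\big|\partial_eW_\tau(\ul c_\tau,e_\tau,\ul z_\tau)
-g(z_\tau)\partial_e\varphi_\tau(\ul c_\tau,\tilde e_\tau)\big|^2
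\le C\big(g(\ul z_\tau)-g(z_\tau)\big)W_\tau(\ul c_\tau,e_\tau,\ul z_\tau),
\]
and the right-hand side tends to $0$ in $L^\infty(0,T;L^1)$.

(e) The function $\zeta=(1-\chi_j)(\hat c_\tau(t)-c^0)$ vanishes on $\{z_0>0\}$, so
$m(z_\tau)\nabla\zeta=0$ at all times. Integrating \eqref{eq:d-c} over $(0,t)$ and using
\eqref{eq:tau}, we obtain
\[
\int_\Omega(1-\chi_j)|\hat c_\tau(t)-c^0|^2=-\tau\int_0^t(\mu_\tau,\zeta)_{H^1}
\le C\sqrt\tau\,(1+\|\chi_j\|_{C^1})\to0 .\qedhere
\]
\end{proof}

The limit $z$ is continuous and nonincreasing in time. Hence $F:=\{z>0\}$ is shrinking,
and so is $\A(F)$ by Lemma~\ref{lem:sets}(i).

\begin{lemma}[Chemical potential and displacement]\label{lem:local}
There are $\mu\in\Hloc(F)$ and a subsequence such that $\mu_\tau\wto\mu$ in
$L^2(0,t;H^1(B))$ for every cylinder of $F$. There is also a displacement $u$ as in
Definition~\ref{def:sol}(i).
\end{lemma}

\begin{proof}
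If $K\subseteq F(t)$ is compact, then $z_\tau\ge\kappa>0$ on $K\times(0,t)$ for small
$\tau$. Thus $\nabla\mu_\tau$ and $e_\tau=\tilde e_\tau$ are bounded in
$L^2(K\times(0,t))$. For a cell $B$ of $F(t)$, fix $\psi\in C_c^\infty(B\cap\Omega)$ with
$\int\psi=1$. Poincar\'e's inequality gives
\begin{equation}\label{eq:poincare}
\|w\|_{H^1(B)}\le C\Big(\|\nabla w\|_{L^2(B)}+\Big|\int_Bw\psi\Big|\Big).
\end{equation}
By \eqref{eq:d-mu} and Lemma~\ref{lem:conv}(c), $\int\mu_\tau\psi$ is bounded in
$L^2(0,T)$. So $\mu_\tau$ is bounded in $L^2(0,t;H^1(B))$. If $B$ is a cell of
$\A(F(t))$, then Lemma~\ref{lem:sets}(ii) bounds $v_\tau$ in the same space.

Countably many cylinders cover $F$, and likewise $\A(F)$. A diagonal subsequence
therefore has weak limits $\mu$ and $v$. By the bounds, the convergence holds on every
cylinder. Put $u=b+v$. The identity $\epsilon(u)=e$ and the zero trace of $v$ on $D$
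follow from weak convergence.
\end{proof}

\begin{proposition}[Evolution without removal]\label{prop:arc}
The tuple $(c,e,u,z,\mu)$ with $F=\{z>0\}$ satisfies (i)--(iv) of
Definition~\ref{def:sol}, and $z\in C(\ol{\Omega_T})\cap H^1(0,T;L^2(\Omega))$. Moreover
$c(t)=c^0$ a.e.\ outside $G$ and, for a.e.\ $t$,
\begin{equation}\label{eq:arc}
\E_G(c(t),e(t),z(t))+\Diss(0,t)\le\ee(c^0,b(0),z^0)+\Wext(0,t).
\end{equation}
\end{proposition}

The values of $e$ outside $F$ play no role here, since $g(0)=0$.

\begin{proof}
Property (i), the sign conditions in (iv) and the claim about $c$ have been shown. In each
limit below we multiply by an arbitrary $0\le\phi\in L^\infty(0,T)$ and integrate in time.
By separability, the exceptional times can be chosen independently of the spatial test
function.
\begin{itemize}
\item Equation \eqref{eq:d-u} gives (ii), by Lemma~\ref{lem:conv}(c) and
$\tau v_\tau\to0$.
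\item Along a subsequence $\sqrt{m(z_\tau)}\nabla\mu_\tau\wto q$ in $L^2(\Omega_T)$. By
Lemma~\ref{lem:local}, $q=\sqrt{m(z)}\nabla\mu$ in $F$. Hence
$m(z_\tau)\nabla\mu_\tau\wto\sqrt{m(z)}\,q=\one_Fm(z)\nabla\mu$. As $\tau\mu_\tau\to0$,
equation \eqref{eq:d-c} gives \eqref{eq:diff}.
\item A compact subset of $F$ is covered by finitely many cylinders. Thus \eqref{eq:d-mu}
gives \eqref{eq:mu} for bounded $\zeta$. Truncation and dominated convergence extend it to
all $\zeta$ for which $W_{,c}\zeta$ is integrable.
\item In \eqref{eq:d-VI} we may replace $e_\tau$ by $\tilde e_\tau$. Let $\tau\to0$, using
Lemma~\ref{lem:conv}(b), and (d) with
$\omega_\tau=\phi\,\zeta\,\theta_l(z_\tau)g[z_\tau,\ul z_\tau]$. Then let $l\to\infty$.
Since $\theta_l(z)\to\one_F$, dominated convergence gives \eqref{eq:VI}.
\item In \eqref{eq:d-EI} the work converges by Lemma~\ref{lem:conv}(c). On the left use
(d) with $\omega_\tau=\phi g(z_\tau)$, Fatou's lemma for $\Psi_\tau$, and weak lower
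semicontinuity of norms. We get
\[
\E_\Omega(c(t),e(t),z(t))+\Diss(0,t)\le\ee_0+R+\Wext(0,t).
\]
On $\Omega\setminus G$ we have $z(t)=0$ and $c(t)=c^0$, hence also $\nabla z(t)=0$ and
$\nabla c(t)=\nabla c^0$ a.e. The energy on this set is therefore $R$, and \eqref{eq:arc}
follows.\qedhere
\end{itemize}
\end{proof}

\section{Existence results}\label{sec:existence}

We now assume that $\{z^0>0\}$ is admissible, and we put $b(t)=b(T)$ for $t>T$. The energy
$\E(t)$ does not see $\nabla c$ outside $F(t)$, so we also keep track of
\[
\varrho(t)=\frac12\int_{\Omega\setminus F(t)}|\nabla c(t)|^2 .
\]

\begin{definition}
A \emph{partial solution} on $[0,a)$, where $0\le a\le\infty$, is a tuple whose
restriction to each $[0,t]$, $0<t<a$, is a weak solution with fineness $\eta$ and with
$\ee_s^+=\ee(c(s),b(s),z(s))$, and which satisfies the following.
\begin{itemize}
\item[(P1)] $F=\{z>0\}$, and for each $t$ there is $h>0$ such that $z$ is continuous on
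$\ol\Omega\times[t,t+h]$.
\item[(P2)] For $s\in J_z$, the set $F(s)$ is admissible and
$\E^-(s)-\ee_s^+\ge\frac1p\int_{\Omega\setminus F(s)}|\nabla z^-(s)|^p$.
\item[(P3)] $\E(t)+\varrho(t)+\Diss(0,t)\le\ee_0^++\varrho(0)+\Wext(0,t)$ for a.e.\ $t$.
\end{itemize}
\end{definition}

The first lemma shows that every detachment causes a jump of $z^\star$.

\begin{lemma}\label{lem:star}
Let $z\ge0$ be nonincreasing in time, and let it satisfy (P1) and the conditions on $z$ in
Definition~\ref{def:sol}(i). Suppose that $A(t)\subseteq F(t)$ for all $t$. Then
$A(r)\uparrow A(t)$ as $r\downarrow t$, and $z^\star\in SBV^2$. If $F(a)$ is admissible
and $z^\star$ has no jump in $(a,t]$, then $F(t)=A(t)$.
\end{lemma}

\begin{proof}
From $A(t)\subseteq F(t)\subseteq\{z^-(t)>0\}$ we get $A(t)=\A(F(t))$. So (P1) and
Lemma~\ref{lem:sets}(i) give the first claim. Each $x\in F(0)$ therefore has an exit time
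$s(x)\in(0,\infty]$ such that $x\in A(t)$ exactly when $t<s(x)$. For finite $s$ let
\[
P_s=\{x:\ s(x)=s,\ z^-(x,s)>0\}.
\]
For $r\le s$, a component of $\{z^-(s)>0\}$ is a connected subset of $\{z^-(r)>0\}$, so it
lies in $A(r)$ or is disjoint from it. Hence $P_s$ is a union of such components. The sets
$P_s$ are thus open and disjoint, and only countably many are nonempty.

A jump of $z$ at time $r$ vanishes on $F(r)\supseteq A(r)$. By \eqref{eq:sbv}, for a.e.\
$x$ we have $z(x,t)=z^0(x)+\int_0^t\da z$ as long as $t<s(x)$. Consequently
\[
z^\star(t)=z^0+\int_0^t\one_{A(r)}\da z(r)\,dr-\sum_{s\le t}z^-(s)\one_{P_s}.
\]
The terms of the series are bounded by $1$ and live on disjoint sets. So
$z^\star\in SBV^2$ and $J_{z^\star}=\{s:P_s\ne\emptyset\}$. Finally, if $F(a)=A(a)$, then
every $x\in F(t)\setminus A(t)$ lies in $P_{s(x)}$ with $a<s(x)\le t$.
\end{proof}

The second lemma closes the interval of existence and removes the fragments.

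\begin{lemma}\label{lem:end}
For a partial solution on $[0,a)$ with $0<a<\infty$, the weak limits
$c(a)\in H^1(\Omega)$ and $z^-(a)\in W^{1,p}(\Omega)$ exist as $t\uparrow a$. Put
\[
F(a)=G=\A(\{z^-(a)>0\}),\qquad z(a)=z^-(a)\one_G,\qquad \ee_a^+=\ee(c(a),b(a),z(a)).
\]
Then $z(a)\in W^{1,p}(\Omega)$, properties (i)--(iv) hold on $[0,a]$, and the assertions
of (P2) hold for $s=a$. Furthermore,
\begin{align}
\ee_a^++\J(0,a)+\Diss(0,a)&\le\ee_0^++\Wext(0,a),\label{eq:end1}\\
\ee_a^++\varrho(a)+\Diss(0,a)&\le\ee_0^++\varrho(0)+\Wext(0,a).\label{eq:end2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Bounds.} By \eqref{eq:alg},
$|\Wext(0,t)|\le C\int_0^t\|\partial_tb\|_{W^{1,\infty}}(1+\E)$. So (P3) and Gronwall's
lemma show that $\E+\varrho$ is essentially bounded on $(0,a)$ and that
$\Diss(0,a)<\infty$. By \eqref{eq:diff}, the mean of $c$ is constant and
$c\in L^\infty(0,a;H^1)\cap H^1(0,a;(H^1)^*)$. Hence $c(t)\wto c(a)$ in $H^1(\Omega)$.

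The function $z$ is monotone in time and bounded in $W^{1,p}(\Omega)$. So
$z(t)\to z^-(a)$ weakly in $W^{1,p}(\Omega)$ and uniformly, and
$z(a)\in W^{1,p}(\Omega)$ by Lemma~\ref{lem:sets}(iii). We have $\da z=0$ outside $F$, and
the jumps of $z$ live on disjoint sets. Thus \eqref{eq:sbv} extends to $[0,a]$.

Taking $\zeta=1$ in \eqref{eq:VI} and using \eqref{eq:alg} gives $e\in L^2(F)$. Let $B$ be
a cell of $G$. Since $z\ge\min_{\ol B}z(a)>0$ on $B\times(0,a)$, we have
$\nabla\mu\in L^2(B\times(0,a))$. For $\psi$ as in \eqref{eq:poincare}, equation
\eqref{eq:mu} gives $|\int\mu(t)\psi|\le C(1+\|e(t)\|_{L^2(F(t))})$. Hence
$\mu\in L^2(0,a;H^1(B))$. Also $G\subseteq\A(F(t))$, so $u(t)-b(t)\in V(G)$ for a.e.\
$t<a$, and Lemma~\ref{lem:sets}(ii) gives $u\in L^2(0,a;H^1(B))$. This proves (i).
Properties (ii)--(iv) follow by letting $t\uparrow a$.

\emph{Energy.} Write $\E_G(t)=\E_G(c(t),e(t),z(t))$. Choose $t_i\uparrow a$ outside all
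exceptional null sets with $\E(t_i)\to\E^-(a)$. By \eqref{eq:alg}, the strains $e(t_i)$
are bounded in $L^2(K)$ for each compact $K\subseteq G$. By Lemma~\ref{lem:sets}(ii), a
subsequence of $u(t_i)-b(t_i)$ converges to some $v\in V(G)$, weakly in $H^1$ of every
cell. On each $K$ the energy is lower semicontinuous under these convergences, as in the
proof of Proposition~\ref{prop:arc}. Its density is nonnegative, so letting $K$ exhaust
$G$ yields
\[
\ee_a^+\le\E_G(c(a),\epsilon(b(a)+v),z(a))\le\liminf_i\E_G(t_i).
\]
For $t<a$, condition \eqref{eq:sign} gives
\[
\E(t)\ge\E_G(t)+\frac1p\int_{\Omega\setminus G}|\nabla z(t)|^p,\qquad
\E(t)+\varrho(t)\ge\E_G(t)+\frac12\int_{\Omega\setminus G}|\nabla c(t)|^2 .
\]
Let $t=t_i\to a$. The first inequality gives (P2) at $a$. The second, together with (P3),
gives \eqref{eq:end2}. All jump terms are nonnegative by (P2), so \eqref{eq:EI} gives
\[
\E^-(a)+\sum_{s\in J_z\cap(0,a)}\big(\E^-(s)-\ee_s^+\big)+\Diss(0,a)
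\le\ee_0^++\Wext(0,a).
\]
If $a\in J_z$, this is \eqref{eq:end1}. Otherwise it implies \eqref{eq:end1}, because
$\ee_a^+\le\E^-(a)$.
\end{proof}

\begin{theorem}[Global weak solutions with fineness $\eta$]\label{thm:main}
Under the assumptions of Section~\ref{sec:notion}, consider data
$b\in W^{1,1}(0,T;W^{1,\infty}(\Omega;\R^n))$, $c^0\in H^1(\Omega)$ and
$z^0\in W^{1,p}(\Omega)$ such that $0\le z^0\le1$ and $\{z^0>0\}$ is admissible. For every
$\eta>0$ these data admit a weak solution with fineness $\eta$ on $[0,T]$.
\end{theorem}

\begin{proof}
Order the partial solutions by extension, including the empty one on $[0,0)$. The union of
a chain is a partial solution, since each compact subinterval of its domain lies in the
domain of one member. By Zorn's lemma there is a maximal partial solution, defined on some
$[0,a)$. It suffices to show that $a=\infty$.

Suppose that $a<\infty$. Take $c(a)$, $z(a)$ and the admissible set $G=\{z(a)>0\}$ from
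Lemma~\ref{lem:end}. If $a=0$, take the initial data, for which \eqref{eq:end1} and
\eqref{eq:end2} are trivial. Continue the tuple to $[a,a+\eta]$ by
Proposition~\ref{prop:arc}. The two pieces have the same values of $c$, $z$ and $F$ at
time $a$, and the new piece has no jumps. Hence (i)--(iv), (P1) and (P2) hold for the
extended tuple.

For $t>a$ we have $F(t)\subseteq G$, and $c(t)=c(a)$ outside $G$. By \eqref{eq:sign},
\[
\E(t)\le\E_G(t),\qquad \E(t)+\varrho(t)\le\E_G(t)+\varrho(a).
\]
By \eqref{eq:arc}, $\E_G(t)+\Diss(a,t)\le\ee_a^++\Wext(a,t)$ for a.e.\ $t>a$. Adding this
to \eqref{eq:end1} gives \eqref{eq:EI}, and adding it to \eqref{eq:end2} gives (P3).

It remains to check (vi). By construction $A(t)\subseteq F(t)$ for all $t$, and
$A(a)=F(a)=G$. Lemma~\ref{lem:star} gives $z^\star\in SBV^2$ and $A(t)\uparrow G$ as
$t\downarrow a$. Choose $a'\in(a,a+\eta)$ such that
\[
|F(t)\setminus A(t)|\le|G\setminus A(t)|<\eta\qquad(a\le t<a').
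\]
If $J_{z^\star}$ accumulates at $a$ from the right, (vi) demands nothing more on $(a,a')$.
Otherwise, decrease $a'$ so that $z^\star$ has no jump in $(a,a')$. Then $F(t)=A(t)$ on
this interval by Lemma~\ref{lem:star}. In both cases we have a partial solution on
$[0,a')$, which contradicts maximality.
\end{proof}

\appendix
\section{Variation in the $L^2$-norm}

We prove the two assertions of Remark~\ref{rem:reading}(c). Neither is used above.

\begin{proposition}\label{prop:low}
If $n\le2$, the jumps in $(0,T]$ of the functions $z$ and $z^\star$ constructed in
Theorem~\ref{thm:main} are absolutely summable in $L^2(\Omega)$.
\end{proposition}

\begin{proof}
Since $W^{1,1}(\Omega)\subset L^2(\Omega)$, every $w\in W^{1,p}(\Omega)$ with
$0\le w\le\one_P$ satisfies
\begin{equation}\label{eq:sob}
\|w\|\le C_1\Big(|P|+\int_P|\nabla w|^p\Big).
\end{equation}
The jumps of $z$ live on disjoint sets. So the claim for $z$ follows from \eqref{eq:sob},
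(P2) and $\J(0,T)<\infty$.

Consider a jump $-z^-(s)\one_{P_s}$ of $z^\star$. Let $s'$ be the first point of
$J_z\cup\{T\}$ in $[s,T]$; it exists by (P1). On $[s,s')$ put $w=z\one_{P_s}$ and
$q_s=\|L+|\da z|\|_{L^2(P_s)}$. By Lemma~\ref{lem:sets}(iii) we may test \eqref{eq:VI}
with $w$, which gives $\int|\nabla w|^p\le q_s\|w\|$. As long as $\|w\|>2C_1|P_s|$,
inequality \eqref{eq:sob} then forces $2C_1q_s\ge1$, and so
$|\frac d{dt}\|w\||\le q_s\le2C_1q_s^2$. Using \eqref{eq:sob} again at time $s'$, we
obtain
\[
\|z^-(s)\one_{P_s}\|\le3C_1|P_s|+2C_1\int_0^Tq_s^2+C_1\int_{P_s}|\nabla z^-(s')|^p .
\]
The sets $P_s$ are disjoint, so the first two terms are summable over $s$. If
$s'\in J_z$, then $P_s$ is disjoint from $F(s')=A(s')$. By (P2), the last integrals
therefore add up to at most $p\J(0,T)+\int_\Omega|\nabla z^-(T)|^p$.
\end{proof}

\begin{proposition}\label{prop:high}
For $p>n\ge3$ there are data as in Theorem~\ref{thm:main} such that, for every weak
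solution of any fineness, $z^\star$ has infinite variation in $L^2(\Omega)$.
\end{proposition}

\begin{proof}
\emph{The data.} Let $\Omega$ be a ball of diameter $1$, and let $D=\partial\Omega$,
$b=0$, $c^0=0$, $\Psi=0$, $\varphi=|e|^2$, $g(z)=m(z)=z$ and $f(z)=2z$. Take disjoint
closed cubes in $\Omega$ that converge to a point $x_*\in\Omega$ outside all of them. Take
$0\le\psi\in C_c^\infty(\Omega)$ with $|\nabla\psi|\le1$, $\Delta_p\psi\le1$ and
$\psi\ge\kappa>0$ on the cubes; a small multiple of a cut-off function will do.

In each cube place a grid of $N^n$ equal balls with disjoint closures and radii
proportional to $1/N$. As $1+n/2<n$, we can take $N$ so large in each cube that the
resulting balls $B_i$ have radii $r_i\le\kappa$ with $\sum_ir_i^{1+n/2}=\infty$. Join the
balls one after another to $\partial\Omega$ by thin tubes that stay away from $x_*$, from
the other balls and from the earlier tubes. This gives disjoint, connected, relatively open
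sets $U_i\supseteq B_i$ that meet $\partial\Omega$. For numbers $h_i\in(0,T)$ chosen below,
set
\[
z^0=\min\{\operatorname{dist}(\cdot,\ol\Omega\setminus U_i),\,h_i+\psi\}
\ \text{ on }U_i,\qquad z^0=0\ \text{ elsewhere}.
\]
Then $z^0$ is $1$-Lipschitz, $0\le z^0\le1$, and $\{z^0>0\}=\bigcup_iU_i$ is admissible.
On the concentric ball $\frac12B_i$ we have $z^0\ge r_i/2$.

Consider any weak solution. By lower semicontinuity,
$\ee_s^+\le\E_{F(s)}(c(s),0,z(s))\le\E^-(s)$ for $s>0$, so $\J\ge0$. Hence \eqref{eq:EI}
bounds $\|z(t)\|_{W^{1,p}}$ and $\|\da z\|_{L^2(F)}$ by a constant that depends neither on
the solution nor on the $h_i$. In particular the functions $z(t)$ are equicontinuous.

\emph{The ball $B_i$ is detached by time $h_i$.} For $t<h_i$ let
$w=(z\one_{U_i}-h_i+t-\psi)^+$. It lies in $W^{1,p}(\Omega)$ by
Lemma~\ref{lem:sets}(iii), and $w(0)=0$. Monotonicity of the $p$-Laplacian gives
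\[
\int_\Omega|\nabla z|^{p-2}\nabla z\cdot\nabla w
\ge\int_\Omega|\nabla\psi|^{p-2}\nabla\psi\cdot\nabla w\ge-\int_\Omega w .
\]
So \eqref{eq:VI} yields $\int_\Omega(\da z+1)w\le0$. Jumps only decrease $w$, and therefore
$\frac12\|w(t)\|^2\le\int_0^t\int_\Omega(\da z+1)w\le0$. Thus $z^-(h_i)\le\psi$ on $U_i$.
Since $\psi=0$ on $\partial\Omega$, we get $z^\star(t)=0$ on $U_i$ for $t\ge h_i$.

\emph{It stays attached for a definite time.} Let $O_i$ be the union of a chain of cells of
$U_i$ from $\frac12B_i$ to $D$. If $O_i\subseteq A(r)$ for all $r<t$, then $z$ has no jumps
on $O_i$ before time $t$, so $\|z^-(t)-z^0\|_{L^2(O_i)}\le C\sqrt t$. By equicontinuity
there is $s_i\in(0,h_i)$, depending only on $U_i$, $O_i$ and $h_i$, such that this implies
$z^-(t)\ge z^0/2$ on $O_i$ whenever $t\le s_i$. Then $O_i\subseteq A(t)\subseteq F(t)$, and
by right-continuity $O_i\subseteq A(r)$ for $r$ slightly larger than $t$. It follows that
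$z^\star(t)\ge r_i/4$ on $\frac12B_i$ for all $t\le s_i$.

Now choose $h_1=T/2$ and $h_{i+1}=s_i/2$. For arbitrary $t_i\in(h_{i+1},s_i)$ and $i\ge2$
we have $\|z^\star(t_i)-z^\star(t_{i-1})\|\ge C^{-1}r_i^{1+n/2}$. The sum over $i$
diverges.
\end{proof}

\end{document}
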